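\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[left=2cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A direct approach to the explosion of branching processes\\ with pairwise interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the explosion of branching processes with pairwise interactions (BPI-processes), that is, continuous-time branching processes in which pairs of individuals may also compete or cooperate. We give a short proof of the integral tests of Berzunza Ojeda and Pardo, in a sharper form. In the subcritical and critical cooperative regimes, and for every natural death rate, the process explodes with positive probability if and only if one explicit integral converges. Both implications follow from Dynkin's formula, applied to a single family of test functions on which the generator can be computed exactly. No time change, recurrence criterion or coupling is needed.

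\medskip
\noindent {\sc Key words and phrases}: Branching processes with interactions, logistic branching process, explosion, integral test, Lyapunov function.

\medskip
\noindent MSC 2020 subject classifications: 60J80, 60J27.
\end{abstract}

\section{Introduction and main results}

In a continuous-time Bienaym\'e-Galton-Watson process, individuals reproduce and die independently of one another. If the offspring law has a heavy enough tail, the population may become infinite in finite time. Competition between pairs of individuals adds deaths at a rate which is quadratic in the population size, and one may ask which offspring laws still produce an explosion. Berzunza Ojeda and Pardo \cite{BP} studied this question for a model that also allows pairs to cooperate. The purpose of this note is to prove their explosion theorems by a much shorter argument, which also closes the gap between their necessary and their sufficient conditions.

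The model is specified by nonnegative numbers $d$, $c$, $(\pi_i)_{i\ge1}$ and $(b_i)_{i\ge1}$ such that $\rho:=\sum_{i}\pi_i$ and $b:=\sum_{i}b_i$ are finite. They are the rates of natural death, competition, natural birth and cooperation, respectively. The BPI-process $Z=(Z_t,t\ge0)$ is the minimal Markov chain on $\NN_0=\NN\cup\{0\}$ whose generator acts on bounded functions by $\LL f(0)=0$ and, for $n\in\NN$,
\begin{equation}\label{gen}
\LL f(n)=\big(dn+cn(n-1)\big)\big(f(n-1)-f(n)\big)+\sum_{i\ge1}\big(n\pi_i+n(n-1)b_i\big)\big(f(n+i)-f(n)\big).
\end{equation}
We write $\PP_z$ for its law when $Z_0=z$ and $\zeta_0$ for the hitting time of the absorbing state $0$. The explosion time $\zeta_\infty$ is the time at which the jumps of $Z$ accumulate, and $Z_t=\infty$ for $t\ge\zeta_\infty$. The process is {\it conservative} if $\PP_z(\zeta_\infty<\infty)=0$.

The {\it branching mechanism} and the {\it interaction mechanism} are defined on $[0,1]$ by
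\[
\Psi(u):=d-(\rho+d)u+\sum_{i\ge1}\pi_iu^{i+1}\qquad\text{and}\qquad\Phi(u):=c-(c+b)u+\sum_{i\ge1}b_iu^{i+1}.
\]
As in \cite{BP}, we assume throughout that
\begin{equation}\label{H}
c>0\qquad\text{and}\qquad\varsigma:=-c+\sum_{i\ge1}ib_i\le0,\tag{${\bf H}$}
\end{equation}
and we speak of the {\it subcritical} or {\it critical cooperative} regime when $\varsigma<0$ or $\varsigma=0$. With $\overline b_i:=\sum_{j\ge i}b_j$, one has $\Phi(u)=(1-u)(c-\sum_{i\ge1}\overline b_iu^i)$ and $\sum_{i\ge1}\overline b_i=c+\varsigma$. Hence $\Phi>0$ on $[0,1)$ and
\begin{equation}\label{Phibounds}
|\varsigma|(1-u)\le\Phi(u)\le c(1-u),\qquad u\in[0,1].
\end{equation}

The case $b=0$ is the logistic branching process, which Lambert \cite{La} analysed under a logarithmic moment condition on $(\pi_i)$. Chains with generator \eqref{gen} were also considered by Chen et al.\ \cite{CLCZ}, who called them interacting branching collision processes and gave criteria for regularity and formulas for extinction probabilities. Gonz\'alez Casanova et al.\ \cite{GPP} treated further types of interaction under the assumption $\sum_ii\pi_i<\infty$. In continuous state space, Foucart \cite{Fo} characterised the explosion of logistic processes by an integral test, and Foucart and Vidmar \cite{FV} gave sufficient conditions for non-explosion of the counterpart of \eqref{gen}.

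The results are stated in terms of the following integrals from \cite{BP}. For $0<y\le x<1$, let
\[
\cJ(y;x):=\exp\left(\int_y^x\frac{\Psi(w)}{w\Phi(w)}\dd w\right),\qquad
\cR(y;x):=\int_y^x\frac{\cJ(y;u)}{u\Phi(u)}\dd u,\qquad
\cE(y;x):=\int_y^x\cR(u;x)\dd u,
\]
and let $\cR(y;1)$ and $\cE(y;1)$ be the increasing limits as $x\uparrow1$. We write $\cR^{c,b}_{d,\rho}$ and $\cE^{c,b}_{d,\rho}$ when the parameters need to be displayed. From now on, $\theta\in(0,1)$ is fixed and arbitrary.

\subsection{Explosion}

Our main result covers both regimes and all values of $d$.

\begin{theorem}\label{main}
Let $z\in\NN$.
\begin{itemize}
\item[(i)] If $\cE(\theta;1)=\infty$, then $\PP_z(\zeta_\infty<\infty)=0$.
\item[(ii)] If $\cE(\theta;1)<\infty$, then $\PP_z(\zeta_\infty<\infty)>0$ and $\EE_z[\zeta_0\wedge\zeta_\infty]<\infty$. In this case, explosion is almost sure if and only if $d=0$.
\end{itemize}
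When $\varsigma<0$, one may replace $\cE(\theta;1)$ by $\cR(\theta;1)$ in both statements.
\end{theorem}

In \cite{BP}, a necessary and sufficient condition is obtained when $\varsigma<0$ and $d=0$, and when $b=0$ and $d\le c$. We have not found the general criterion in the literature. The next two statements are Theorems 1 and 2 of \cite{BP}, which we recover in full. In both of them, $\tilde c:=c\vee d$.

\begin{theorem}[Subcritical cooperative regime]\label{sub}
Assume that $z\in\NN$, $\rho>0$, $b\ge0$ and $\varsigma<0$.
\begin{itemize}
\item[(i)] If $d=0$, then $\PP_z(\zeta_\infty<\infty)>0$ if and only if $\cR^{c,b}_{0,\rho}(\theta;1)<\infty$.
\item[(ii)] If $\cR^{\tilde c,0}_{\tilde c,\rho}(\theta;1)<\infty$, then $\PP_z(\zeta_\infty<\infty)>0$.
\item[(iii)] If $d>0$ and $\cR^{c,b}_{d,\rho}(\theta;1)=\infty$, then $\PP_z(\zeta_\infty<\infty)=0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Critical cooperative regime]\label{crit}
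Assume that $z\in\NN$, $\rho>0$, $b>0$ and $\varsigma=0$.
\begin{itemize}
\item[(i)] If $d=0$ and both $\cR^{c,b}_{0,\rho}(\theta;1)$ and $\cE^{c,b}_{0,\rho}(\theta;1)$ are finite, then $\PP_z(\zeta_\infty<\infty)=1$.
\item[(ii)] If $\cR^{\tilde c,0}_{\tilde c,\rho}(\theta;1)<\infty$, then $\PP_z(\zeta_\infty<\infty)>0$.
\item[(iii)] If $d\ge0$ and $\cR^{c,b}_{0,\rho}(\theta;1)=\infty$, then $\PP_z(\zeta_\infty<\infty)=0$.
\end{itemize}
\end{theorem}

The proof in \cite{BP} follows the strategy of \cite{Fo}. It represents $Z$ as a time change of a branching process with migration, and solves a partial differential equation for the generating function of the latter in two special cases. It then derives a recurrence criterion and a first passage formula, and reaches the other values of $d$ by coupling. Here we work with $Z$ itself. We mix the functions $n\mapsto u^n$ against a weight chosen so that applying $\LL$ produces an exact derivative in $u$. The resulting identity, \eqref{key} below, yields both parts of Theorem \ref{main}.

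The ingredients have clear precedents. Deciding explosion with Lyapunov functions is classical; see \cite{MT,MP}. The formula for $\LL$ on the functions $n\mapsto u^n$ is the one behind the moment duality of \cite{GPP,BP}, and our weight is the product of the scale function and the speed density of the dual diffusion. Mixtures of a similar form express mean extinction times in \cite{La} and \cite[Theorem 4]{BP}, and first passage laws in \cite{FV}. Foucart and Rebotier \cite{FR} use duality to build Lyapunov functions for a related continuous-state model. What we add is the observation that, once the mixture is cut off at a level $x<1$, the same family of bounded functions detects both explosion and non-explosion. The results of \cite{BP} on extinction, stationarity and coming down from infinity are not revisited here.

The note is organised as follows. Section \ref{sec:ex} contains two examples, which play no role in the proofs. The test functions are introduced in Section \ref{sec:test}, and the three theorems are proved in Section \ref{sec:proofs}. An elementary comparison of $\cR$ and $\cE$ is carried out in the Appendix.

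\section{Examples}\label{sec:ex}

The first example shows that $\cE$ cannot be replaced by $\cR$ in the critical cooperative regime.

\begin{example}
As in \cite[Example 4]{BP}, take $d=0$, $\pi_1=\rho>1$ and $c=b_1=b=1$. Then $\Psi(u)=-\rho u(1-u)$, $\Phi(u)=(1-u)^2$ and $\cJ(y;u)=(1-u)^\rho(1-y)^{-\rho}$, so that
\[
\frac{1}{(\rho-1)(1-y)}\le\cR(y;1)\le\frac{1}{y(\rho-1)(1-y)}.
\]
Thus $\cR(\theta;1)<\infty$ and $\cE(\theta;1)=\infty$. The process is conservative by Theorem \ref{main}, whereas Theorem \ref{crit} does not apply.
\end{example}

The second example concerns a simplified test proposed in \cite{BP}.

\begin{example}
Suppose that $\varsigma<0$. By \eqref{Phibounds}, the contribution of $d$ to $\log\cJ(\theta;u)$ lies between $0$ and $d/(\theta|\varsigma|)$. Theorem \ref{main} therefore shows that the possibility of explosion does not depend on $d$, as was expected in \cite{BP}, and we take $d=0$. Let $\overline\pi_i:=\sum_{j\ge i}\pi_j$ and $A(u):=\sum_{i\ge1}\overline\pi_iu^i/i$. According to \cite[Conjecture 1]{BP}, explosion should be possible exactly when
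\[
\widetilde{\cR}:=\int_\theta^1\frac{e^{A(u)/\varsigma}}{1-u}\dd u<\infty.
\]
Since $\Psi(w)=-w(1-w)A'(w)$, we have
\[
\cJ(\theta;u)=\exp\left(-\int_\theta^u\frac{A'(w)}{\phi(w)}\dd w\right),\qquad\text{where}\quad\phi(w):=|\varsigma|+\sum_{i\ge1}\overline b_i(1-w^i).
\]
The bound $A'(w)\le\rho/(1-w)$ gives $\int_0^1A'(w)\big(|\varsigma|^{-1}-\phi(w)^{-1}\big)\dd w\le\rho\varsigma^{-2}\sum_i\overline b_i(1+\log i)$. Hence, if $\sum_ib_i\,i\log i<\infty$, then $\cJ(\theta;u)e^{-A(u)/\varsigma}$ stays between two positive constants, and the conjecture holds.

It does not hold in general. Put $\ell_i:=\log\log(i+2)$ and choose
\[
\overline\pi_i=\frac{1+2/\ell_i}{\log(i+2)},\qquad\sum_{j\ge i}\overline b_j=\ell_i^{-1/2},\qquad c=1+\ell_1^{-1/2}.
\]
Both sequences decrease to $0$ and the second is convex, so they define admissible rates, with $\varsigma=-1$. Let $s:=-\log(1-u)$ and $N:=\lceil e^s\rceil$. As $A(u)$ differs from $\sum_{i\le N}\overline\pi_i/i$ by at most $3\rho$, and $u^N\le e^{-1}$, we have for large $s$
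\[
A(u)=\log s+2\log\log s+O(1)\qquad\text{and}\qquad\phi(u)\ge1+(1-e^{-1})\ell_N^{-1/2}\ge1+\tfrac12(\log s)^{-1/2}.
\]
Since $\dd s=\dd u/(1-u)$, the first estimate gives $\widetilde{\cR}<\infty$. On the other hand, $\phi$ is decreasing, so $\cJ(\theta;u)\ge e^{-A(u)/\phi(u)}\ge1/s$ for large $s$. Hence $\cR(\theta;1)=\infty$ and the process is conservative.
\end{example}

\section{A family of test functions}\label{sec:test}

For $u\in[\theta,1)$, define
\[
K(u):=\int_\theta^u\cJ(y;u)\dd y\qquad\text{and}\qquad m(u):=\frac{K(u)}{u\Phi(u)}.
\]
Both functions are positive on $(\theta,1)$. Moreover, $K(\theta)=0$ and differentiation gives $K'=1+\Psi m$. Our test functions are
\[
f_x(n):=\int_\theta^xu^nm(u)\dd u,\qquad n\in\NN_0,\quad x\in(\theta,1].
\]
By Tonelli's theorem, $f_x(0)=\cE(\theta;x)$. Whenever this number is finite, and in particular for $x<1$, the function $f_x$ is positive, bounded and strictly decreasing.

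\begin{proposition}\label{prop}
For $x\in(\theta,1)$ and $n\in\NN_0$,
\begin{equation}\label{key}
\LL f_x(n)=nx^{n-1}K(x)-x^n+\theta^n.
\end{equation}
If $\cE(\theta;1)<\infty$, then also $\LL f_1(n)=\theta^n-1$.
\end{proposition}

\begin{proof}
Let $e_u(n):=u^n$. From \eqref{gen}, $\LL e_u(n)=nu^{n-1}\Psi(u)+n(n-1)u^{n-1}\Phi(u)$. Since $\Psi m=K'-1$ and $u\Phi(u)m(u)=K(u)$, we obtain
\[
m(u)\LL e_u(n)=nu^{n-1}\big(K'(u)-1\big)+n(n-1)u^{n-2}K(u)=\frac{\dd}{\dd u}\Big(nu^{n-1}K(u)-u^n\Big).
\]
The total jump rate out of $n$ is finite, so Fubini's theorem allows us to exchange $\LL$ with the integral over $u\in[\theta,x]$. This gives \eqref{key}.

Now suppose that $\cE(\theta;1)=\int_\theta^1m(u)\dd u$ is finite. As $x\uparrow1$, we have $f_x\to f_1$ uniformly, and therefore $\LL f_x(n)\to\LL f_1(n)$ for each $n$. By \eqref{Phibounds}, $m(u)\ge K(u)/(c(1-u))$, so the integrability of $m$ forces $K(x)\to0$ along some sequence $x\uparrow1$. We conclude by passing to the limit in \eqref{key} along this sequence.
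\end{proof}

\section{Explosion: Proofs of Theorems \ref{main}, \ref{sub} and \ref{crit}}\label{sec:proofs}

Let $T_N:=\inf\{t\ge0:Z_t>N\}$. The chain stopped at $T_N$ has bounded jump rates, so $T_N\le\zeta_\infty$. Since $Z$ is bounded on $[0,t]$ for every $t<\zeta_\infty$, it follows that $T_N\uparrow\zeta_\infty$ almost surely. The only outside result that we use is Dynkin's formula for the stopped chain (see \cite[Proposition 4.1.7 and Section 4.2]{EK}): for every bounded $f:\NN_0\to\mathbb R$ and $t\ge0$,
\begin{equation}\label{dynkin}
\EE_z\big[f(Z_{t\wedge T_N})\big]=f(z)+\EE_z\left[\int_0^{t\wedge T_N}\LL f(Z_s)\dd s\right].
\end{equation}
We need two lemmas. The first is an instance of the standard Lyapunov estimate.

\begin{lemma}\label{lyap}
Let $f:\NN_0\to(0,\infty)$ be strictly decreasing, with $\LL f(n)\le\theta^n-1$ for all $n$. Then, for $z\in\NN$, we have $\EE_z[\zeta_0\wedge\zeta_\infty]<\infty$ and $\PP_z(\zeta_\infty<\infty)>0$.
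\end{lemma}

\begin{proof}
We have $\LL f\le-(1-\theta)$ on $\NN$ and $\LL f(0)=0$, so \eqref{dynkin} gives
\[
f(0)\,\PP_z(\zeta_0\le t\wedge T_N)+(1-\theta)\,\EE_z[t\wedge T_N\wedge\zeta_0]\le f(z).
\]
A path that reaches $0$ is bounded. Letting $N\to\infty$ and $t\to\infty$, we therefore obtain
\[
f(0)\,\PP_z(\zeta_0<\infty)+(1-\theta)\,\EE_z[\zeta_0\wedge\zeta_\infty]\le f(z).
\]
In particular, $\zeta_0\wedge\zeta_\infty<\infty$ almost surely, and $\PP_z(\zeta_\infty<\infty)\ge\PP_z(\zeta_0=\infty)\ge1-f(z)/f(0)>0$.
\end{proof}

The second lemma concerns the integrals only. It was observed in \cite{BP}, and we prove it in the Appendix along similar lines.

\begin{lemma}\label{ints}
If $\cR(\theta;1)=\infty$, then $\cE(\theta;1)=\infty$. The converse holds when $\varsigma<0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We start with (i). Let $x\in(\theta,1)$ and $t\ge0$. By \eqref{key}, $\LL f_x\ge-1$. Since $f_x$ is decreasing, \eqref{dynkin} yields
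\[
f_x(z)-t\le\EE_z\big[f_x(Z_{t\wedge T_N})\big]\le f_x(0)\,\PP_z(T_N>t)+f_x(N).
\]
Now $T_N\le\zeta_\infty$ and $f_x(N)\le x^Nf_x(0)\to0$ as $N\to\infty$. Hence, for $\theta<a<x$,
\[
\PP_z(\zeta_\infty>t)\ge\frac{f_x(z)-t}{f_x(0)}\ge\frac{a^z\big(f_x(0)-f_a(0)\big)-t}{f_x(0)}.
\]
As $x\uparrow1$, we have $f_x(0)\to\cE(\theta;1)=\infty$, and the right-hand side tends to $a^z$. Letting $a\uparrow1$, we find that $\PP_z(\zeta_\infty>t)=1$ for every $t$, which proves (i).

For (ii), Proposition \ref{prop} shows that Lemma \ref{lyap} applies to $f_1$, and this gives the first two claims. If $d=0$, the state $0$ cannot be reached from $z$, so $\zeta_\infty=\zeta_0\wedge\zeta_\infty$ is almost surely finite. If $d>0$, then with positive probability the first $z$ jumps are all downwards, and $Z$ is absorbed at $0$ without exploding.

The last assertion of the theorem is Lemma \ref{ints}.
\end{proof}

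\begin{proof}[Proof of Theorems \ref{sub} and \ref{crit}]
Parts (i) and (iii) of Theorem \ref{sub} and part (i) of Theorem \ref{crit} are special cases of Theorem \ref{main}. For Theorem \ref{crit} (iii), note that $\Psi$ increases with $d$. Thus $\cR^{c,b}_{d,\rho}(\theta;1)\ge\cR^{c,b}_{0,\rho}(\theta;1)=\infty$, and Lemma \ref{ints} and Theorem \ref{main} (i) apply.

It remains to prove part (ii) of both theorems. Let $\widetilde{\LL}$ be the generator \eqref{gen} with $(d,c,b)$ replaced by $(\tilde c,\tilde c,0)$. These parameters are subcritical cooperative, so Lemma \ref{ints} and Proposition \ref{prop} provide a positive and strictly decreasing function $f$ with $\widetilde{\LL}f(n)=\theta^n-1$. Compared with $\widetilde{\LL}$, the generator $\LL$ has no larger downward rates and no smaller upward rates. As $f$ is decreasing, \eqref{gen} gives $\LL f\le\widetilde{\LL}f$, and Lemma \ref{lyap} completes the proof.
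\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ints}]
Since $\cJ(y;u)=\cJ(\theta;u)/\cJ(\theta;y)$, monotone convergence gives
\[
\cE(\theta;1)=\int_\theta^1\frac{\cR(\theta;1)-\cR(\theta;y)}{\cJ(\theta;y)}\dd y,
\]
which proves the first claim. For the converse, it is enough to check that $1/\cJ(\theta;\cdot)$ is integrable on $(\theta,1)$ when $\varsigma<0$. We have $\Psi(w)\to0$ as $w\uparrow1$, so \eqref{Phibounds} implies that
\[
\frac{|\Psi(w)|}{w\Phi(w)}\le\frac{1}{2(1-w)}\qquad\text{for $w$ close enough to $1$.}
\]
Hence $1/\cJ(\theta;y)\le C(1-y)^{-1/2}$ on $(\theta,1)$ for some constant $C$, and this bound is integrable.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BP}
G.~Berzunza Ojeda and J.~C. Pardo, \emph{Branching processes with pairwise interactions}, arXiv:2009.11820. Statement numbers refer to the arXiv version.

\bibitem{CLCZ}
A.~Chen, J.~Li, Y.~Chen, and D.~Zhou, \emph{Extinction probability of interacting branching collision processes}, Adv. in Appl. Probab. \textbf{44} (2012), no.~1, 226--259.

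\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}, John Wiley \& Sons, New York, 1986.

\bibitem{Fo}
C.~Foucart, \emph{Continuous-state branching processes with competition: duality and reflection at infinity}, Electron. J. Probab. \textbf{24} (2019), Paper No. 33.

\bibitem{FR}
C.~Foucart and F.~Rebotier, \emph{Continuous-state branching processes with L\'evy-Khintchine drift-interaction: Laplace duality and Fellerian extensions}, arXiv:2605.06488 (2026).

\bibitem{FV}
C.~Foucart and M.~Vidmar, \emph{Continuous-state branching processes with collisions: first passage times and duality}, Stochastic Process. Appl. \textbf{167} (2024); arXiv:2207.04621.

\bibitem{GPP}
A.~Gonz\'alez Casanova, J.~C. Pardo, and J.~L. P\'erez, \emph{Branching processes with interactions: subcritical cooperative regime}, Adv. in Appl. Probab. \textbf{53} (2021), no.~1, 251--278.

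\bibitem{La}
A.~Lambert, \emph{The branching process with logistic growth}, Ann. Appl. Probab. \textbf{15} (2005), no.~2, 1506--1535.

\bibitem{MP}
M.~Menshikov and D.~Petritis, \emph{Explosion, implosion, and moments of passage times for continuous-time Markov chains: a semimartingale approach}, Stochastic Process. Appl. \textbf{124} (2014), 2388--2414.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie, \emph{Stability of Markovian processes III: Foster-Lyapunov criteria for continuous-time processes}, Adv. in Appl. Probab. \textbf{25} (1993), 518--548.

\end{thebibliography}

\end{document}
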